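\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times,hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Moments and Polynomial-Time Learning of\\ Strongly Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every strongly log-concave measure on $\RR^d$ can be learned from samples, up to Wasserstein distance $\eps\sqrt d$, in time polynomial in $d$. No smoothness or parametric form is assumed. The learned sampler is an explicit product of random matrices, built from the empirical moments of degree $O(\eps^{-6})$. It follows that the moment problem has a dimension-free solution in this class: two such measures with the same moments up to degree $m$ are at distance $O(\sqrt d\, m^{-1/6})$. The same estimator learns the uniform measure on the bases of any matroid. For an arbitrary isotropic log-concave measure, we bound its error by the rate of polynomial approximation of Lipschitz maps. We show that this rate is dimension-free for product measures.
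\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent samples from an unknown probability measure $\mu$ on $\RR^d$, $d\ge2$, with $\Cov(\mu)\le\id$. We wish to produce new samples. More precisely:
\begin{itemize}
\item From the data we construct a \emph{generator}, that is, an explicit function of a standard Gaussian vector. Its law, given the data, is denoted by $\hat\nu$.
\item The error is the quadratic Wasserstein distance $W_2(\hat\nu,\mu)$. Any two measures with the same mean and covariance at most $\id$ are within $\sqrt{2d}$ of each other, so the target is $\eps\sqrt d$, an error of $\eps$ per coordinate.
\end{itemize}
The empirical measure needs exponentially many samples to reach this target, even when $\mu$ is Gaussian.

Bizeul and Klartag \cite{BK} showed that the curse of dimensionality can be absent from regression. If $\mu$ is log-concave and polynomials approximate Lipschitz functions well in $L^2(\mu)$, then every Lipschitz function can be learned in polynomial time, without knowledge of $\mu$. We prove that the measure itself can be learned in polynomial time.

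Throughout, $c,C$ are positive universal constants, $a\lesssim b$ means $a\le Cb$, and running time counts arithmetic operations on real numbers. We write $\gamma_s$ for the centered Gaussian measure of covariance $s\,\id$, and $\mu_s=\mu*\gamma_s$.

\subsection{The strongly log-concave case}

We call $\mu$ \emph{tilt-stable} if for all $t\ge0$ and $\theta\in\RR^d$, the probability measure proportional to $e^{\theta\cdot x-t|x|^2/2}\mu(dx)$ is well defined and has covariance at most $\id$. By the Brascamp--Lieb inequality this holds when $\mu$ is strongly log-concave, meaning that $d\mu=e^{-V}dx$ with $V-|x|^2/2$ convex. An example is the Gaussian measure conditioned on an arbitrary convex set. The uniform measure on $[-1,1]^d$ is tilt-stable as well.

\begin{theorem}\label{thm_main}
Let $0<\eps<1/2$. There is an algorithm with sample size and running time $(d/\eps)^{C\eps^{-6}}$ such that, for every tilt-stable log-concave measure $\mu$ on $\RR^d$, with probability at least $0.99$,
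\[
W_2(\hat\nu,\mu)\le\eps\sqrt d .
\]
A sample from $\hat\nu$ can be drawn within the same time bound.
\end{theorem}

The algorithm sees the data only through their moments. This yields a uniqueness theorem in which the number of moments does not grow with the dimension.

\begin{theorem}\label{thm_moments}
Let $\mu,\mu'$ be tilt-stable log-concave measures on $\RR^d$ whose moments of total degree at most $m\ge1$ coincide. Then
\[
W_2(\mu,\mu')\lesssim \sqrt d\, m^{-1/6}.
\]
For all $d$ and $m$ there is such a pair with $W_2(\mu,\mu')\gtrsim\sqrt d\,m^{-7/4}$.
\end{theorem}

Let us describe the estimator. Let $\cP_m$ be the space of polynomials on $\RR^d$ of degree at most $m$, identified with column vectors through the monomial basis. Write $\partial_i$ also for the matrix of the $i$-th partial derivative on $\cP_m$, and $\iota$ for the matrix whose $d$ columns are the polynomials $x_1,\dots,x_d$. For $s>0$ define a positive definite form on $\cP_m$ by
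\begin{equation}\label{eq_gram}
G_s(p,q)=\sum_{k=0}^m\frac{s^k}{k!}\int\nabla^kp\cdot\nabla^kq\,d\mu ,
\end{equation}
where the dot is the Hilbert--Schmidt product of tensors. Let $\hat G_s$ be the same form for the empirical measure of the data. We identify forms with their matrices.

\begin{defi}\label{def_est}
Fix $m\ge1$, $0<s_0\le1$ and $0<\kappa\le1/4$. Put
\[
\eta=\frac{\kappa^2}{m\log(2e/(\kappa^2s_0))},\qquad s_k=s_0(1+\eta/m)^k,
\]
let $N$ be the first index with $s_N\ge\kappa^{-2}$, and write $S=s_N$. Let $(B_s)_{s\ge s_0}$ be a Brownian motion in $\RR^d$ with $B_{s_0}=0$. Set $\hat M_0=\hat G_{s_0}\iota$ and
\begin{equation}\label{eq_scheme}
\hat M_{k+1}=\hat M_k+\sqrt{1-\kappa}\,\sum_{i=1}^d\big(B^i_{s_{k+1}}-B^i_{s_k}\big)\,\hat G_{s_k}\,\partial_i\,\hat G_{s_{k+1}}^{-1}\,\hat M_k .
\end{equation}
The \emph{moment generator} outputs the row $\hat X\in\RR^d$ of $\hat M_N$ indexed by the constant monomial.
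\end{defi}

Log-concavity only improves the dependence on $\eps$. In particular the method applies to discrete measures.

\begin{theorem}\label{thm_discrete}
Let $\mu$ be any tilt-stable measure and $0<\eps<1/2$. The following hold with probability at least $0.99$.
\begin{itemize}
\item With sample size and running time $d^{\exp(C/\eps^2)}$, the moment generator achieves $W_2(\hat\nu,\mu)\le\eps\sqrt d$.
\item Suppose that $\mu$ is supported on $\{0,1\}^d$. With sample size and running time $d^{\eps^{-C}}$, the rounded output can be coupled with a sample of $\mu$ at expected Hamming distance at most $\eps d$.
\end{itemize}
\end{theorem}

The second item covers every measure on $\{0,1\}^d$ whose generating polynomial $g$ is log-concave on the positive orthant. Indeed, on the cube a Gaussian factor is a linear tilt, and log-concavity of $g$ gives $\nabla_\theta^2\log g(e^\theta)\le\mathrm{diag}(\nabla_\theta\log g(e^\theta))\le\id$. By \cite{AOV}, this includes the uniform measure on the bases of any matroid.

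\subsection{The log-concave case}

Now let $\mu$ be isotropic and log-concave, possibly with exponential tails. Let $\bar\Psi_\mu(m)$ be the smallest $\psi$ such that, for every $u>0$ and every $1$-Lipschitz map $F:\RR^d\to\RR^d$,
\begin{equation}\label{eq_psi}
\inf_{P\in\cP_m^d}\|F-P\|^2_{L^2(\mu_u)}\le\psi^2(1+u)\,d .
\end{equation}
Working coordinate by coordinate, $\bar\Psi_\mu(m)$ is at most the supremum over $u$ of the scalar rate $\Psi(m)$ of \cite{BK}, taken for the isotropic rescaling of $\mu_u$.

\begin{theorem}\label{thm_general}
Let $\mu$ be isotropic and log-concave, let $0<\eps<1/2$, and suppose that $\bar\Psi_\mu(m)\le\eps^7$. With sample size and running time $(dm/\eps)^{Cm}$, the moment generator satisfies $W_2(\hat\nu,\mu)\lesssim\eps\sqrt d$ with probability at least $0.99$.

If $\mu$ is a product measure in some unknown orthonormal basis, then $\bar\Psi_\mu(m)\lesssim1/\log(m+1)$, so the running time is polynomial in $d$ for fixed $\eps$.
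\end{theorem}

We do not know whether $\bar\Psi_\mu(m)\to0$ uniformly over all dimensions and all isotropic log-concave measures. Thus we do not obtain a polynomial-time algorithm for the whole log-concave class. Theorem \ref{thm_general} reduces that problem to this question in approximation theory.

\medskip
Earlier work on log-concave density estimation concerns total variation or Hellinger distance \cite{DKS,KDR}. There, exponentially many samples are necessary for the full class \cite{KDR}. Closest to us in method are the works of Gatmiry, Kelner and Lee \cite{GKL} and of Chen, Kontonis and Shah \cite{CKS}. They learn Gaussian mixtures by fitting piecewise polynomials to the score of a diffusion model. To our knowledge, no polynomial-time Wasserstein guarantee was available for the class of strongly log-concave measures.

Fitting the score does not directly give such a guarantee. At bounded degree the fitted score has error of order $\eps\sqrt d$. Girsanov's theorem then bounds the relative entropy of the data with respect to the model only by a multiple of $\eps^2d$. This allows the model to put almost all of its mass where the polynomial was never trained.

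We therefore never evaluate a fitted polynomial at a generated point. We approximate the whole flow map of the reverse diffusion, which solves a \emph{linear} stochastic partial differential equation. The recursion \eqref{eq_scheme} is a Galerkin scheme for this equation. Its coefficients are moments, and it is a mean-square contraction in every degree, so the approximation errors add up without exponential amplification.

Several ingredients are known. The reverse diffusion is a time change of Eldan's stochastic localization \cite{E}, and its flow is the Brownian transport map of Mikulincer and Shenfeld \cite{MS}. Equations for flow maps and Galerkin energy estimates are classical \cite{Ku,R}. The proof of Proposition \ref{prop_jackson} rests on the monotonicity of Rayleigh quotients due to Klartag and Putterman \cite{KP}. For strongly log-concave measures, approximation at the Gaussian rate has been announced by Bizeul and Klartag, as reported in \cite[Appendix A]{LMV}. We claim no priority for it, and prove the version that we need.

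\medskip
Section \ref{sec_back} treats the heat flow and polynomial approximation. Section \ref{sec_algo} analyzes the generator and proves Theorems \ref{thm_main}, \ref{thm_discrete} and \ref{thm_general}. Section \ref{sec_mom} proves Theorem \ref{thm_moments}.

\section{Background on log-concave measures}\label{sec_back}

In Sections \ref{sec_back} and \ref{sec_algo}, $\mu$ is either tilt-stable or isotropic and log-concave. We assume that it is centered. This loses nothing, because translating the data translates $\hat X$ by the same vector: the scheme does not depend on the basis of $\cP_m$, constants are annihilated by $\partial_i$, and $\hat G_s(1,\cdot)$ does not depend on $s$.

\subsection{The heat flow}

Let $X\sim\mu$ and $Y_u=X+W_u$, where $W$ is an independent standard Brownian motion. Thus $Y_u$ has law $\mu_u=e^{-V_u}dy$. We write $\|\cdot\|_u$ and $\langle\cdot,\cdot\rangle_u$ for the norm and scalar product of $L^2(\mu_u)$, using Hilbert--Schmidt norms for tensors. Differentiating the convolution gives
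\begin{equation}\label{eq_hess}
\nabla^2V_u(y)=\frac{\id}{u}-\frac{A_u(y)}{u^2},\qquad A_u(y)=\Cov(X\mid Y_u=y).
\end{equation}
Let $L=L_u=\Delta-\nabla V_u\cdot\nabla$, and let $\cA$ be the class of smooth functions all of whose derivatives, of every order $\ge0$, grow at most polynomially.

Under either assumption on $\mu$, the conditional laws of $X$ given $Y_u=y$ are subgaussian, uniformly in $y$. Hence each derivative of $V_u$ of order at least two is bounded, locally uniformly in $u>0$. Also $\mu_u$ has exponential tails, and Gaussian tails if $\mu$ is tilt-stable. This justifies the differentiations and integrations by parts below, including Bochner's formula
\begin{equation}\label{eq_bochner}
\|Lf\|_u^2=\|\nabla^2f\|_u^2+\langle\nabla^2V_u\nabla f,\nabla f\rangle_u\qquad(f\in\cA).
\end{equation}

For $f\in\cA$ and $u\ge s>0$, put $f_u(y)=\EE[f(Y_s)\mid Y_u=y]$. Then $f_u\mu_u=(f\mu_s)*\gamma_{u-s}$, and so
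\[
\partial_uf_u=(L-\tfrac12\Delta)f_u .
\]
We have $f_u\in\cA$, as is seen from the flow representation in Section \ref{sec_flow}. For a function $\varphi$ depending on $u$,
\begin{equation}\label{eq_der}
\frac{d}{du}\int\varphi\,d\mu_u=\int(\partial_u+\tfrac12\Delta)\varphi\,d\mu_u .
\end{equation}
Apply this to $f_ug_u$ and to $|\nabla f_u|^2$, using $\nabla Lf=L\nabla f-\nabla^2V_u\nabla f$. We get
\begin{align}
\frac{d}{du}\langle f_u,g_u\rangle_u&=-\langle\nabla f_u,\nabla g_u\rangle_u,\label{eq_d0}\\
\frac{d}{du}\|\nabla f_u\|_u^2&=-\|\nabla^2f_u\|_u^2-2\langle\nabla^2V_u\nabla f_u,\nabla f_u\rangle_u.\label{eq_d1}
\end{align}

\subsection{Polynomial approximation}

In this subsection $\mu$ is tilt-stable. By \eqref{eq_hess}, $\nabla^2V_u\ge K(u)\id$ with $K(u)=(u-1)/u^2$. If $\mu$ is also log-concave then so is $\mu_u$, and we replace $K$ by its positive part. In both cases $K(u)\le1/(1+u)$. Define
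\[
\Gamma=\exp\int_{s_0}^\infty\Big(\frac1{1+u}-K(u)\Big)du .
\]
Then $\Gamma\le e^{1/s_0}$ in general and $\Gamma\le e$ in the log-concave case. With $K_-=\max(-K,0)$, we have, for $s_0\le v\le u$,
\begin{equation}\label{eq_K}
e^{-\int_v^uK}\le\Gamma\,\frac{1+v}{1+u},\qquad\int_{s_0}^\infty K_-\le\log\Gamma .
\end{equation}

\begin{proposition}\label{prop_jackson}
For $s\ge s_0$, $m\ge0$ and $f\in\cA$,
\[
\inf_{p\in\cP_m}\|f-p\|_s^2\le4\Gamma^3\,\frac{1+s}{m+1}\,\|\nabla f\|_s^2 .
\]
\end{proposition}

\begin{proof}
Let $g$ be $f$ minus its orthogonal projection on $\cP_m$ in $L^2(\mu_s)$, and assume $g\ne0$. Since convolution with a Gaussian is injective, $g_u\ne0$ for all $u\ge s$. Put $\lambda(u)=\|\nabla g_u\|_u^2/\|g_u\|_u^2$. By \eqref{eq_bochner}, \eqref{eq_d0}, \eqref{eq_d1} and the inequality $\|Lg_u\|_u\ge\lambda\|g_u\|_u$,
\begin{equation}\label{eq_lambda}
\lambda'=\lambda^2-\frac{\|Lg_u\|_u^2+\langle\nabla^2V_u\nabla g_u,\nabla g_u\rangle_u}{\|g_u\|_u^2}\le-K\lambda .
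\end{equation}

Next we estimate $\|g_u\|_u$ for large $\tau=u-s$. Let $\sigma=g\mu_s$. Since $\mu_s$ is centered, Jensen's inequality gives $\mu_u\ge e^{-\EE|Y_s|^2/2\tau}\gamma_\tau$ for the densities. Therefore
\[
\|g_u\|_u^2\le e^{\EE|Y_s|^2/2\tau}\int\frac{(\sigma*\gamma_\tau)^2}{\gamma_\tau}
=e^{\EE|Y_s|^2/2\tau}\iint e^{x\cdot x'/\tau}d\sigma(x)d\sigma(x')=O(\tau^{-m-1}).
\]
Here we used that $|\sigma|$ has Gaussian tails and that $\sigma$ annihilates $\cP_m$. The implied constant may depend on $d,\mu$ and $g$.

We claim that
\begin{equation}\label{eq_low}
\lambda(v)\ge\frac{m+1}{\Gamma(1+v)}\qquad(v\ge s).
\end{equation}
Otherwise \eqref{eq_lambda} and \eqref{eq_K} give $\lambda(u)\le a/(1+u)$ for all $u\ge v$, with $a<m+1$. As $(\log\|g_u\|_u^2)'=-\lambda$, this contradicts the decay just proved.

Finally, \eqref{eq_d1} and \eqref{eq_K} give $\|\nabla f_u\|_u\le\Gamma\frac{1+s}{1+u}\|\nabla f\|_s$, while \eqref{eq_d0} gives $\|\nabla g_u\|_u=-2\lambda^{-1/2}\frac{d}{du}\|g_u\|_u$. Hence, by \eqref{eq_d0} and \eqref{eq_low},
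\[
\|g\|_s^2=\langle f,g\rangle_s=\int_s^\infty\langle\nabla f_u,\nabla g_u\rangle_u\,du
\le2\Gamma^{3/2}\sqrt{\frac{1+s}{m+1}}\,\|\nabla f\|_s\|g\|_s .\qedhere
\]
\end{proof}

\subsection{Gram matrices}

For $p\in\cP_m$, let $p^{(u)}=e^{-u\Delta/2}p$, which lies in $\cP_m$. Since $\EE\,p^{(u)}(x+W_u)=p(x)$, the Hermite expansion in $W_u$ shows that
\begin{equation}\label{eq_herm}
G_u(p,q)=\langle p^{(u)},q^{(u)}\rangle_u .
\end{equation}
Directly from \eqref{eq_gram}, we have $G_{s+t}(p,p)=\sum_k\frac{t^k}{k!}G_s(\nabla^kp,\nabla^kp)$, where the right-hand side is summed over the tensor entries. Moreover $G_s$ is a polynomial in $s$ of degree at most $m$ with positive semidefinite coefficients. Consequently, for $t\ge0$,
\begin{equation}\label{eq_markov}
G_s':=\frac{dG_s}{ds}=\sum_i\partial_i^TG_s\partial_i\le\frac ms\,G_s,\qquad G_s+tG_s'\le G_{s+t}\le(1+t/s)^mG_s .
\end{equation}
The same relations hold for $\hat G$.

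\begin{lemma}\label{lem_sample}
If $n\ge(dm/(s_0\eta))^{Cm}$, then with probability at least $0.99$,
\begin{equation}\label{eq_good}
(1-\eta)G_s\le\hat G_s\le(1+\eta)G_s\qquad\text{for all }s\ge s_0.
\end{equation}
\end{lemma}

\begin{proof}
By the formula for $G_{s+t}$, it suffices to treat $s=s_0$. The measure $\mu$ is subgaussian or log-concave, so $\EE|X|^{4m}\le(Cm\sqrt d)^{4m}$. Thus the entries of $\hat G_{s_0}-G_{s_0}$ have mean zero and variance at most $(dm)^{Cm}/n$. The matrices have at most $(d+1)^m$ rows.

On the other hand, $|X|\le2\sqrt d$ with probability at least $3/4$. Expand $p$ by Taylor's formula around such a point. Each coefficient of $p$ is then at most $(dm)^{Cm}\max_k|\nabla^kp(X)|$ in absolute value. By \eqref{eq_gram}, $G_{s_0}\ge(s_0/(dm))^{Cm}\id$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Empirical computation of a generator}\label{sec_algo}

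We keep the parameters of Definition \ref{def_est} and write $\rho=\sqrt{1-\kappa}$. The data are fixed and assumed to satisfy \eqref{eq_good}. From now on, expectations refer to the auxiliary randomness only. For $n$ as in Lemma \ref{lem_sample}, forming the matrices and running \eqref{eq_scheme} takes time $(dm/(s_0\kappa))^{Cm}$.

\subsection{The flow map}\label{sec_flow}

Let $B'$ be an independent copy of $B$, and put $\tilde B=\rho B+\sqrt\kappa B'$. For $u\ge s_0$ and $y\in\RR^d$, solve
\[
y_v=y+\tilde B_u-\tilde B_v-\int_v^u\nabla V_w(y_w)\,dw\qquad(s_0\le v\le u),
\]
and set $\Phi_u(y)=y_{s_0}$. This is the reverse diffusion, run from noise level $u$ down to $s_0$. The spatial derivatives of $\Phi_u$ of each positive order are bounded by deterministic constants, and $\Phi_u(0)$ has all moments.

The path $z_v=y_v+\tilde B_v$ solves $\dot z_v=\nabla V_v(z_v-\tilde B_v)$. Hence $\Phi_u(y)=\Xi_u(y+\tilde B_u)$, where $\partial_u\Xi_u(z)=-\nabla\Xi_u(z)\nabla V_u(z-\tilde B_u)$. It\^o's formula gives
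\[
d\Phi_u=(L-\tfrac12\Delta)\Phi_u\,du+\sum_i\partial_i\Phi_u\,d\tilde B_u^i .
\]
The same equation holds for $f\circ\Phi_u$, so that $\EE f(\Phi_u(y))=\EE[f(Y_{s_0})\mid Y_u=y]$. In particular, if $Y\sim\mu_S$ is independent of $B$ and $B'$, then
\[
\Phi_S(Y)\sim\mu_{s_0}.
\]

We average out the small part $B'$ of the noise. The random map $Z_u=\EE[\Phi_u\mid B]$ satisfies
\begin{equation}\label{eq_spde}
dZ_u=(L-\tfrac12\Delta)Z_u\,du+\rho\sum_i\partial_iZ_u\,dB_u^i,\qquad Z_{s_0}(y)=y .
\end{equation}
The strict inequality $\rho<1$ provides the dissipation that absorbs all later errors. Set
\[
E(u)=\EE\|\nabla Z_u\|_u^2,\qquad I=\int_{s_0}^SE(u)\,du,\qquad J=\int_{s_0}^S(1+u)\,\EE\|LZ_u\|_u^2\,du .
\]
Adding the It\^o terms to \eqref{eq_d0} and \eqref{eq_d1} gives
\begin{align}
\frac{d}{du}\EE\|Z_u\|_u^2&=-\kappa E(u),\label{eq_e0}\\
E'(u)&=-\kappa\,\EE\|\nabla^2Z_u\|_u^2-2\,\EE\langle\nabla^2V_u\nabla Z_u,\nabla Z_u\rangle_u .\label{eq_e1}
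\end{align}
Here vector-valued maps are treated coordinatewise. Note that $E(s_0)=d$ and $\|Z_{s_0}\|_{s_0}^2\le2d$.

Let $\bar Z=\int Z_S\,d\mu_S=\EE[\Phi_S(Y)\mid B]$. By \eqref{eq_e0},
\begin{equation}\label{eq_ideal}
\EE|\Phi_S(Y)-\bar Z|^2=\|Z_{s_0}\|_{s_0}^2-\EE|\bar Z|^2=\kappa I+\EE\Var_{\mu_S}(Z_S),
\end{equation}
where the variance is summed over the coordinates. We will show that $\hat X$ approximates $\bar Z$.

\subsection{The moments of the flow map}

For $F:\RR^d\to\RR^d$, let $M_u[F]$ be the matrix whose row indexed by a monomial $q$ is $\int Fq^{(u)}d\mu_u$. For a positive definite $G$, write $|M|_G^2=\Tr(M^TG^{-1}M)$. Let $\Pi_u$ be the orthogonal projection on $\cP_m$ in $L^2(\mu_u)$. By \eqref{eq_herm},
\begin{equation}\label{eq_dict}
|M_u[F]|_{G_u}=\|\Pi_uF\|_u,\qquad M_u[\partial_i\Pi_uF]=G_u\partial_iG_u^{-1}M_u[F].
\end{equation}
Put
\[
M(u)=M_u[Z_u],\qquad r_u=Z_u-\Pi_uZ_u,\qquad\cR=\int_{s_0}^S\EE\|\nabla r_u\|_u^2\,du .
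\]
Then $M(s_0)=G_{s_0}\iota$, and the constant row of $M(S)$ is $\bar Z$.

Since $\partial_uq^{(u)}=-\frac12\Delta q^{(u)}$, equations \eqref{eq_der} and \eqref{eq_spde} show that the drift of $\int Z_uq^{(u)}d\mu_u$ equals $\int(q^{(u)}LZ_u+\nabla Z_u\nabla q^{(u)})\,d\mu_u=0$. Thus $M$ is a martingale, and by \eqref{eq_dict},
\begin{equation}\label{eq_mart}
dM=\rho\sum_iM_u[\partial_iZ_u]\,dB^i=\rho\sum_i\Big(G_u\partial_iG_u^{-1}M+M_u[\partial_ir_u]\Big)dB^i .
\end{equation}
Dropping $r_u$ leaves a closed equation, of which \eqref{eq_scheme} is a discretization.

The dropped term involves the gradient of an $L^2$ residual. The next lemma controls this gradient, on average over $u$, by the residual itself.

\begin{lemma}\label{lem_res}
$\displaystyle\cR\le\EE\|r_S\|_S^2+2\int_{s_0}^S\EE\big[\|LZ_u\|_u\|r_u\|_u\big]du .$
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\|\Pi_uZ_u\|_u^2=\Tr(M^TG_u^{-1}M)$. By \eqref{eq_markov}, \eqref{eq_dict} and \eqref{eq_mart},
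\[
\frac{d}{du}\EE\|\Pi_uZ_u\|_u^2=-\EE\|\nabla\Pi_uZ_u\|_u^2+\rho^2\,\EE\|\Pi_u\nabla Z_u\|_u^2 .
\]
Subtract this from \eqref{eq_e0}, and use $\|\Pi_u\nabla Z_u\|_u\le\|\nabla Z_u\|_u$. We obtain
\[
\frac{d}{du}\EE\|r_u\|_u^2\ge\EE\big[\|\nabla\Pi_uZ_u\|_u^2-\|\nabla Z_u\|_u^2\big]=\EE\big[\|\nabla r_u\|_u^2+2\langle LZ_u,r_u\rangle_u\big].
\]
It remains to integrate from $s_0$ to $S$.
\end{proof}

\subsection{Stability of the moment generator}

\begin{proposition}\label{prop_err}
Under \eqref{eq_good},
\[
W_2^2(\hat\nu,\mu_{s_0})\lesssim\kappa(d+I)+\EE\Var_{\mu_S}(Z_S)+\frac{\cR}{\kappa}.
\]
\end{proposition}

\begin{proof}
Abbreviate $\hat G_k=\hat G_{s_k}$, $|\cdot|_k=|\cdot|_{\hat G_k}$, $h_k=s_{k+1}-s_k$ and $T_{k,i}=\hat G_k\partial_i\hat G_{k+1}^{-1}$.

\emph{Step 1: each step is a contraction.} We claim that for every matrix $e$,
\begin{equation}\label{eq_contr}
|e|_{k+1}^2+h_k\sum_i|T_{k,i}e|_{k+1}^2\le|e|_k^2 .
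\end{equation}
Put $b=\hat G_{k+1}^{-1}e$. Since $|\cdot|_{k+1}\le|\cdot|_k$, the relations \eqref{eq_markov} bound the left-hand side by
\[
\Tr\,b^T(\hat G_{k+1}+h_k\hat G_{s_k}')b\le\Tr\,b^T(2\hat G_{k+1}-\hat G_k)b\le\Tr\,b^T\hat G_{k+1}\hat G_k^{-1}\hat G_{k+1}b=|e|_k^2 .
\]
The second inequality is $(\hat G_{k+1}-\hat G_k)\hat G_k^{-1}(\hat G_{k+1}-\hat G_k)\ge0$.

\emph{Step 2: the errors add up.} Let $e_k=M(s_k)-\hat M_k$. By \eqref{eq_scheme} and \eqref{eq_mart},
\[
e_{k+1}=e_k+\rho\sum_i(B^i_{s_{k+1}}-B^i_{s_k})T_{k,i}e_k+\xi_k,\qquad\xi_k=\rho\sum_i\int_{s_k}^{s_{k+1}}\zeta_i(u)\,dB_u^i,
\]
where
\begin{equation}\label{eq_zeta}
\zeta_i(u)=M_u[\partial_ir_u]+\big(G_u\partial_iG_u^{-1}-T_{k,i}\big)M(u)+T_{k,i}\big(M(u)-M(s_k)\big).
\end{equation}
Both increments have conditional mean zero given the past. We use $(\rho a+b)^2\le a^2+b^2/\kappa$ and \eqref{eq_contr} to get
\begin{equation}\label{eq_rec}
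\EE|e_{k+1}|_{k+1}^2\le\EE|e_k|_k^2+\frac1\kappa\,\EE|\xi_k|_{k+1}^2 .
\end{equation}

\emph{Step 3: the error of one step.} Let $u\in[s_k,s_{k+1}]$. By \eqref{eq_markov} and \eqref{eq_good}, the forms $G_u,\hat G_k,\hat G_{k+1}$ are within a factor $1+C\eta$ of one another. Conjugate by $G_u^{1/2}$. The matrices $\tilde\partial_i=G_u^{1/2}\partial_iG_u^{-1/2}$ satisfy $\sum_i\tilde\partial_i^T\tilde\partial_i\le(m/u)\id$, and $T_{k,i}$ becomes $U\tilde\partial_iU'$, where $U,U'$ do not depend on $i$ and are within $C\eta$ of $\id$ in operator norm. So for every matrix $v$,
\[
\sum_i|T_{k,i}v|_{G_u}^2\lesssim\frac mu|v|_{G_u}^2,\qquad\sum_i\big|(G_u\partial_iG_u^{-1}-T_{k,i})v\big|_{G_u}^2\lesssim\eta^2\frac mu|v|_{G_u}^2 .
\]
Furthermore, by \eqref{eq_e0}, \eqref{eq_dict} and \eqref{eq_mart},
\[
\EE|M(u)|_{G_u}^2\le2d,\qquad\EE|M(u)-M(s_k)|_{G_u}^2\lesssim\int_{s_k}^{s_{k+1}}E .
\]
Insert these bounds in \eqref{eq_zeta}, and recall that $h_km/s_k=\eta$. It\^o's isometry gives
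\[
\sum_{k<N}\EE|\xi_k|_{k+1}^2\lesssim\cR+\eta^2md\log(S/s_0)+\eta I\lesssim\cR+\kappa^2(d+I),
\]
by the choice of $\eta$ and since $S\le2\kappa^{-2}$.

\emph{Step 4: conclusion.} By \eqref{eq_good}, $|e_0|_0^2\lesssim\eta^2d$. Since $\hat G_N(1,1)=1$, the constant row of $e_N$ has length at most $|e_N|_N$. Summing \eqref{eq_rec}, we find
\[
\EE|\bar Z-\hat X|^2\lesssim\kappa(d+I)+\cR/\kappa .
\]
Together with \eqref{eq_ideal}, this bounds the cost of the coupling $(\Phi_S(Y),\hat X)$.
\end{proof}

\subsection{Tilt-stable measures}

\begin{theorem}\label{thm_stable}
Let $\mu$ be tilt-stable and $m\ge\kappa^{-3}$. Under \eqref{eq_good},
\[
W_2^2(\hat\nu,\mu_{s_0})\lesssim\Gamma^6\kappa\,d .
\]
\end{theorem}

\begin{proof}
By \eqref{eq_e1}, $E'\le-2KE$. Hence \eqref{eq_K} gives
\[
E(u)\le\frac{4\Gamma^2d}{(1+u)^2},\qquad I\le4\Gamma^2d .
\]
Proposition \ref{prop_jackson} in degree zero yields
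\[
\EE\Var_{\mu_S}(Z_S)\lesssim\Gamma^5d/S\le\Gamma^5\kappa^2d .
\]
By \eqref{eq_bochner} and \eqref{eq_e1}, $\kappa\,\EE\|LZ_u\|_u^2\le-E'+2K_-E$. Multiply by $1+u$ and integrate by parts. Since $K_-$ vanishes for $u\ge1$,
\begin{equation}\label{eq_J}
\kappa J\le2d+I+4\sup_uE(u)\int_{s_0}^\infty K_-\lesssim\Gamma^3d .
\end{equation}
Now apply Proposition \ref{prop_jackson} to $r_u$, which is orthogonal to $\cP_m$. This gives
\[
2\|LZ_u\|_u\|r_u\|_u\le\frac12\|\nabla r_u\|_u^2+8\Gamma^3\,\frac{1+u}{m}\,\|LZ_u\|_u^2 .
\]
Applied to $Z_S$, the same proposition gives $\EE\|r_S\|_S^2\lesssim\Gamma^5d/m$. By Lemma \ref{lem_res},
\[
\cR\lesssim\frac{\Gamma^5d}{m}+\frac{\Gamma^3J}{m}\lesssim\frac{\Gamma^6d}{\kappa m}\le\Gamma^6\kappa^2d .
\]
The theorem follows from Proposition \ref{prop_err}.
\end{proof}

\subsubsection{Proof of Theorems \ref{thm_main} and \ref{thm_discrete}}

We take $m=\lceil\kappa^{-3}\rceil$ and $n$ as in Lemma \ref{lem_sample}, and use $W_2^2(\mu,\mu_{s_0})\le s_0d$.

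If $\mu$ is log-concave then $\Gamma\le e$, and the choice $s_0=\kappa=c\eps^2$ proves Theorem \ref{thm_main}. In general $\Gamma\le e^{1/s_0}$, and the choice $s_0=\eps^2/4$, $\kappa=c\eps^2e^{-6/s_0}$ proves the first item of Theorem \ref{thm_discrete}.

For the second item, take $1/s_0=32\log(4/\eps)$ and $\kappa=c\eps e^{-6/s_0}$, so that $m\le\eps^{-C}$. Couple $\hat X$ with $Y_{s_0}=X+W_{s_0}$ as in Theorem \ref{thm_stable}. If the $i$-th coordinate of $\hat X$ is not rounded to that of $X$, then $|W_{s_0}^i|\ge1/4$ or $|\hat X^i-Y_{s_0}^i|\ge1/4$. The expected number of such coordinates is at most
\[
2e^{-1/(32s_0)}d+16\,\EE|\hat X-Y_{s_0}|^2\le\eps d .\tag*{\qed}
\]

\subsection{Log-concave measures: proof of Theorem \ref{thm_general}}

Here, and only here, we use two deep results on isotropic log-concave measures. The first is Guan's bound \cite{G}:
\[
\EE\,\Tr\,A_u(Y_u)^2\lesssim d\qquad\text{for all }u>0 .
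\]
The second is the Kannan--Lov\'asz--Simonovits bound $C_P(\mu)\le C$ on the Poincar\'e constant \cite[Theorem 1.1]{BKL}. By subadditivity under convolution, it implies $C_P(\mu_S)\le C+S$.

Take $s_0=\kappa=\eps^2$. Since $V_u$ is convex, the maps $\Phi_u$ and $Z_u$ are $1$-Lipschitz. Thus $E\le d$, and
\[
\Tr(A_u\nabla Z_u^T\nabla Z_u)\le|A_u|\,|\nabla Z_u|
\]
in Hilbert--Schmidt norms. Combining \eqref{eq_hess}, \eqref{eq_e1} and Guan's bound, we get
\[
E'\le-\frac{2E}{u}+\frac{C\sqrt{dE}}{u^2}.
\]
Integrating from $u=1$ gives $u\sqrt{E(u)}\lesssim\sqrt d\,(1+\log u)$ for $u\ge1$. Therefore
\[
I\lesssim d,\qquad\EE\Var_{\mu_S}(Z_S)\le(C+S)E(S)\lesssim\kappa d .
\]
The first inequality in \eqref{eq_J} holds with $K=0$, and gives $J\lesssim d/\kappa$.

Let $\psi=\bar\Psi_\mu(m)\le\kappa^{7/2}$. By \eqref{eq_psi}, $\|r_u\|_u^2\le\psi^2(1+u)d$. Lemma \ref{lem_res} and the Cauchy--Schwarz inequality yield
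\[
\cR\le\psi^2(1+S)d+2\psi\sqrt{JSd}\lesssim\big(\psi^2\kappa^{-2}+\psi\kappa^{-3/2}\big)d\lesssim\kappa^2d .
\]
The first assertion now follows from Lemma \ref{lem_sample} and Proposition \ref{prop_err}.

\medskip
Suppose next that $\mu$ is a product measure. The quantity $\bar\Psi_\mu$ is invariant under rotations, so we may use the standard basis. The rescaling $\nu$ of $\mu_u$ by $(1+u)^{-1/2}$ is an isotropic log-concave product measure. It suffices to approximate a $1$-Lipschitz map $F$ in $L^2(\nu)$.

Bizeul and Klartag \cite{BK1} proved that, for the two-sided exponential measure $\omega$ on $\RR$,
\[
\sum_{k\ge1}\log^2(e+k)\,f_k^2\lesssim\int\log^2(e+|x|)\,f'(x)^2\,d\omega ,
\]
where the $f_k$ are the coefficients of $f$ in the orthonormal polynomials of $\omega$. By summation over coordinates, this extends to vector-valued $f$. Each factor of $\nu$ has density at most $Ce^{-|x|/C}$. Hence a $1$-Lipschitz curve is within $C/\log(j+1)$ of a polynomial curve of degree $j\ge1$, in $L^2$ of that factor.

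Expand $F=\sum_\alpha F_\alpha P_\alpha$ in the tensor basis of orthonormal polynomials of $\nu$. Applying the preceding bound in each variable, with the other variables fixed, gives
\[
\sum_{\max_i\alpha_i>j}|F_\alpha|^2\le\sum_{i=1}^d\sum_{\alpha_i>j}|F_\alpha|^2\lesssim\frac d{\log^2(j+1)} .
\]
The variance of $F$ in any single variable is at most $1$, so $\sum_\alpha\#\{i:\alpha_i\ne0\}\,|F_\alpha|^2\le d$. Thus the indices with more than $j$ nonzero entries contribute at most $d/j$. All remaining indices have degree at most $j^2$. Taking $j=\lfloor\sqrt m\rfloor$ proves that $\bar\Psi_\mu(m)\lesssim1/\log(m+1)$. \qed

\section{The moment problem}\label{sec_mom}

We now prove Theorem \ref{thm_moments}.

\subsection{Upper bound}

The measures have the same mean, so $W_2^2(\mu,\mu')\le2d$, and we may assume $m\ge128$. Put $m'=\lfloor m/2\rfloor$. The forms \eqref{eq_gram} on $\cP_{m'}$ are the same for $\mu$ and $\mu'$.

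Run the moment generator in degree $m'$, with $s_0=\kappa=(m')^{-1/3}$ and with these exact forms in place of $\hat G$. The analysis of Section \ref{sec_algo} used only that $\hat G$ is the family \eqref{eq_gram} of some probability measure and satisfies \eqref{eq_good}. Hence Theorem \ref{thm_stable} applies to both measures, with the same output law $\hat\nu$. The triangle inequality gives $W_2^2(\mu,\mu')\lesssim\kappa d$. \qed

\subsection{Lower bound}

Let $\ell=m+1$, and consider the Hermite function
\[
\varphi_\ell(x)=(-1)^\ell(2^\ell\ell!\sqrt\pi)^{-1/2}e^{x^2/2}\frac{d^\ell}{dx^\ell}e^{-x^2}.
\]
Cram\'er's inequality $|\varphi_\ell|\le1$ and the relation $\varphi_\ell'=\sqrt{\ell/2}\,\varphi_{\ell-1}-\sqrt{(\ell+1)/2}\,\varphi_{\ell+1}$ give $|\varphi_\ell'|\lesssim\sqrt\ell$ and $|\varphi_\ell''|\lesssim\ell$.

Let $\gamma$ be the standard Gaussian measure on $\RR$, and set $\nu=(1+c\varphi_\ell/\ell)\gamma$. The density of $\varphi_\ell\gamma$ is an $\ell$-th derivative of a Gaussian. So $\nu$ is a probability measure with the same moments as $\gamma$ up to degree $m$. For small $c$, its potential has second derivative at least $1/2$.

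At $\xi=\sqrt{2\ell}$, Stirling's formula gives
\[
\Big|\int e^{i\xi x}\,d(\nu-\gamma)\Big|\gtrsim\frac1\ell\cdot\frac{\xi^\ell e^{-\xi^2/4}}{\sqrt{2^\ell\ell!}}\gtrsim\ell^{-5/4}.
\]
The function $e^{i\xi x}$ is $\xi$-Lipschitz, so $W_2(\nu,\gamma)\gtrsim\ell^{-7/4}$.

Finally, let $\mu$ and $\mu'$ be the images of $\nu^{\otimes d}$ and $\gamma^{\otimes d}$ under $x\mapsto x/\sqrt2$. They are strongly log-concave and have the same moments up to degree $m$. Since $W_2^2$ is additive over products, $W_2(\mu,\mu')\gtrsim\sqrt d\,m^{-7/4}$. \qed

\end{document}
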